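\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{microtype}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Extremal $H$-colorings of $2$-connected graphs\\ by a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An {\em $H$-coloring} of a graph $G$ is a homomorphism from $G$ to the graph $H$. Engbers and Galvin proved that if $H$ is connected and non-regular, or is connected and regular with enough pairs of vertices sharing a neighborhood, then for large $n$ the graph $K_{2,n-2}$ has more $H$-colorings than any other $2$-connected graph on $n$ vertices.

We give a short, self-contained proof. Earlier proofs first locate a large complete bipartite subgraph in any graph with many $H$-colorings; we replace that stage with one telescoping sum. The same proof covers all $2$-edge-connected graphs. The method also gives quick proofs of the theorems of Engbers and of Guggiari and Scott on connected graphs with given minimum degree.
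\end{abstract}

\section{Introduction and statement of results}

Let $G$ be a finite simple graph, and let $H$ be a finite graph in which loops are allowed but multiple edges are not. An {\em $H$-coloring} of $G$ is a function $f:V(G)\to V(H)$ that sends each edge of $G$ to an edge of $H$. We call the vertices of $H$ {\em colors}, and write $\hom(G,H)$ for the number of such functions. Proper colorings arise when $H$ is a complete graph, and independent sets when $H$ is an edge with a loop at one end.

A basic extremal problem, surveyed by Cutler \cite{Cutler}, is to maximize $\hom(G,H)$ as $G$ ranges over a given family. For connected graphs on $n$ vertices, Sidorenko \cite{Sidorenko} showed that the star is a maximizer whatever $H$ is; short proofs appear in \cite{CsikvariLin,LuchtrathMonch}. Our subject is the corresponding theorem of Engbers and Galvin for $2$-connected graphs \cite[Theorem 1.4]{EngbersGalvin}, which for independent sets goes back to Hua and Zhang \cite{HuaZhang}.

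\medskip

\noindent\textbf{Convention:} Throughout, $G$ has $n$ vertices, and $H$ is connected, with $q$ vertices and maximum degree $\Delta\geq 1$. The degree of a color $i$ is the size of its neighborhood $N(i)$, which contains $i$ exactly when $i$ is looped. Bipartite graphs have no loops, and $K_\Delta^\circ$ is the complete graph on $\Delta$ vertices with every vertex looped.

\medskip

Let $s(H)$ count the pairs $(i,j)\in V(H)^2$ with $|N(i)\cap N(j)|=\Delta$, and set
\[
r(H)=\begin{cases}
0 & \text{if $H$ is not regular,}\\
1 & \text{if $H$ is regular and not bipartite,}\\
2 & \text{if $H$ is regular and bipartite.}
\end{cases}
\]

\begin{theorem}[Engbers and Galvin]\label{thm-EG}
Suppose that $s(H)>r(H)\Delta^2$. Then there is a constant $c_H$ such that every $2$-connected graph $G$ on $n\geq c_H$ vertices satisfies
\[
\hom(G,H)\leq\hom(K_{2,n-2},H),
\]
and the inequality is strict unless $G=K_{2,n-2}$.
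\end{theorem}

Since $i=j$ is permitted we have $s(H)\geq 1$, so the hypothesis holds for every non-regular $H$. Thus this statement combines the non-regular and regular parts of the original. (Both parts are proved in \cite{EngbersGalvin} for connected $H$. If $H$ consisted of two disjoint copies of $K_\Delta^\circ$, all connected $G$ would tie.)

The proof in \cite{EngbersGalvin} is a stability argument. It passes to a minimally $2$-connected subgraph, uses a theorem of Dirac to put an ear decomposition into a normal form, bounds the length of the ears and the number of long ones, and then finds a copy of $K_{2,cn}$ by the pigeonhole principle. Engbers \cite{Engbers17} extended the non-regular part to connected graphs of minimum degree at least $\delta\geq 2$, with $K_{\delta,n-\delta}$ as the maximizer, and Guggiari and Scott \cite{GuggiariScott} dealt with all $H$ when $\delta\geq 3$. These proofs also construct a vertex cover of bounded size, by repeatedly removing paths and cycles in the first case and through the Erd\H{o}s--P\'osa theorem in the second, and from it a copy of $K_{\delta,cn}$.

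The role of that subgraph is to provide $\delta$ vertices whose colors rarely have fewer than $\Delta$ common neighbors. We show that such vertices can be found directly, by averaging over the steps of a greedy coloring. Call an ordering of $V(G)$ {\em connected} if every vertex but the first has an earlier neighbor.

\begin{theorem}\label{thm-ordering}
Let $\delta\geq 2$ and $H\neq K_\Delta^\circ, K_{\Delta,\Delta}$. Suppose that $G$ has minimum degree at least $\delta$, and has a connected ordering in which more than $q\Delta^{\delta+2}$ vertices have at least $\delta$ earlier neighbors. Then
\[
\hom(G,H)\leq\hom(K_{\delta,n-\delta},H),
\]
and the inequality is strict unless $G=K_{\delta,n-\delta}$.
\end{theorem}

A large $2$-connected graph has either such an ordering, with $\delta=2$, or a long cycle. To see this one needs to know only that the graph is connected and that each edge lies on a cycle, so we prove Theorem \ref{thm-EG} in the following stronger form.

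\begin{theorem}\label{thm-2edge}
Theorem \ref{thm-EG} holds with ``$2$-connected'' replaced by ``$2$-edge-connected''.
\end{theorem}

This extension was left open in \cite{EngbersGalvin}. For non-regular $H$ it follows from \cite{Engbers17}; for regular $H$ we know of no earlier proof.

Other choices of ordering give the known results on minimum degree.

\begin{theorem}\label{thm-mindeg}
Let $\delta\geq 1$ and $H\neq K_\Delta^\circ,K_{\Delta,\Delta}$, and if $\delta\leq 2$ assume that $H$ is not regular. For all large $n$, the graph $K_{\delta,n-\delta}$ has more $H$-colorings than any other connected $n$-vertex graph of minimum degree at least $\delta$. When $\delta\geq 3$ it is enough that $n\geq 4(\delta+1)q\Delta^{\delta+2}$.
\end{theorem}

Apart from the explicit bound on $n$, this is contained in \cite{Engbers17,GuggiariScott} for $\delta\geq 2$, and for $\delta=1$ it is essentially \cite[Theorem 1.3]{EngbersGalvin}.

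The new ingredient in our argument is Lemma \ref{lem-telescope}. From \cite{EngbersGalvin} we retain the greedy bound, the final division of the colorings into two classes, the use of ears, and the eigenvalue estimate for long cycles. Part (a) of Lemma \ref{lem-edge} is the four-vertex case of a lemma of Engbers on paths \cite{Engbers15} (see \cite[Lemma 4.5]{EngbersGalvin}), and the saving in part (b) is obtained by a longer route in \cite{Engbers17}. We prove each of these afresh.

Sections \ref{sec-ordering} and \ref{sec-2edge} establish Theorems \ref{thm-ordering} and \ref{thm-2edge}, and together they form a complete proof of Theorem \ref{thm-EG}. Section \ref{sec-mindeg}, which is not needed for that proof, treats Theorem \ref{thm-mindeg}, and Section \ref{sec-remarks} poses two questions.

\section{Proof of Theorem \ref{thm-ordering}}\label{sec-ordering}

Let $G$ be connected and let $Y\subseteq V(G)$ be non-empty. List the vertices by increasing distance from $Y$. Each vertex outside $Y$ then has an earlier neighbor, and so has at most $\Delta$ available colors when its turn comes. This gives the {\em greedy bound}: an assignment of colors to $Y$ extends to at most $\Delta^{n-|Y|}$ $H$-colorings of $G$.

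Say that an assignment of colors is {\em full on $Y$} if the colors it gives to $Y$ have $\Delta$ common neighbors in $H$.

\begin{lemma}\label{lem-telescope}
Let $\delta\geq 1$, and suppose that $G$ has a connected ordering in which more than $q\Delta^{\delta+2}$ vertices have at least $\delta$ earlier neighbors. Then there is a set $Y$ of $\delta$ vertices such that fewer than $\Delta^{n-\delta-2}$ of the $H$-colorings of $G$ fail to be full on $Y$.
\end{lemma}

\begin{proof}
Let $v_1,\ldots,v_n$ be the ordering, let $G_k$ be the subgraph induced by $v_1,\ldots,v_k$, and put $h_k=\hom(G_k,H)$. For $k\geq 2$, every $H$-coloring of $G_{k-1}$ has at most $\Delta$ extensions to $G_k$. If $b_k$ of them have fewer than $\Delta$ extensions, then $h_k\leq\Delta h_{k-1}-b_k$. Hence
\[
\sum_{k=2}^n\frac{b_k}{\Delta^k}\leq\sum_{k=2}^n\left(\frac{h_{k-1}}{\Delta^{k-1}}-\frac{h_k}{\Delta^k}\right)\leq\frac{h_1}{\Delta}=\frac{q}{\Delta}.
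\]
By averaging, some $v_k$ with at least $\delta$ earlier neighbors has $b_k/\Delta^k<\Delta^{-\delta-3}$. Let $Y$ consist of $\delta$ of those neighbors. If an $H$-coloring of $G$ is not full on $Y$, then its restriction to $G_{k-1}$ leaves fewer than $\Delta$ colors for $v_k$, and so is counted by $b_k$. By the greedy bound there are at most $b_k\Delta^{n-k+1}<\Delta^{n-\delta-2}$ such $H$-colorings.
\end{proof}

Next we show that one edge outside $Y$ is enough to improve the greedy bound.

\begin{lemma}\label{lem-edge}
Let $H\neq K_\Delta^\circ,K_{\Delta,\Delta}$.
\begin{itemize}
\item[(a)] For any colors $i$ and $j$, possibly equal, at most $\Delta^2-1$ pairs in $N(i)\times N(j)$ are adjacent.
\item[(b)] Let $G$ be connected with minimum degree at least $2$, and let $Y$ be a non-empty set of vertices such that $G-Y$ has an edge. Then an assignment of colors to $Y$ extends to at most $(\Delta^2-1)\Delta^{n-|Y|-2}$ $H$-colorings of $G$.
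\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise $N(i)$ and $N(j)$ both have size $\Delta$ and are completely joined. Since $\Delta$ is the maximum degree, each color in $N(i)$ has neighborhood exactly $N(j)$, and vice versa. As $H$ is connected, $V(H)=N(i)\cup N(j)$. If the two sets are disjoint then $H=K_{\Delta,\Delta}$. If they share a color $a$, then both equal $N(a)$ and $H=K_\Delta^\circ$.

(b) List the vertices by increasing distance from $Y$. Let $u$ be the last vertex that has a later neighbor, and let $w$ be such a neighbor. Since $G-Y$ has an edge, $u\notin Y$. No two vertices after $u$ are adjacent, so a second neighbor of $w$ must come before $u$. Thus $u$ and $w$ each have a neighbor before $u$. Now color greedily along the list, but color $w$ at the same time as $u$. By (a) there are at most $\Delta^2-1$ choices for this pair, and there are at most $\Delta$ for every other vertex outside $Y$.
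\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ordering}]
Let $s\geq 1$ be the number of $\delta$-tuples of colors that have $\Delta$ common neighbors; for $\delta=2$ this is $s(H)$. Placing these tuples on the class of size $\delta$ shows that
\begin{equation}\label{eq-lower}
\hom(K_{\delta,n-\delta},H)\geq s\Delta^{n-\delta}.
\end{equation}
Take $Y$ from Lemma \ref{lem-telescope}. If $G-Y$ has an edge, then applying Lemma \ref{lem-edge}(b) to each of the $s$ full assignments on $Y$ gives
\[
\hom(G,H)<s(\Delta^2-1)\Delta^{n-\delta-2}+\Delta^{n-\delta-2}\leq s\Delta^{n-\delta}\leq\hom(K_{\delta,n-\delta},H).
\]

If $G-Y$ has no edge, then by the degree condition $G$ is $K_{\delta,n-\delta}$, perhaps with some edges added inside $Y$. Suppose that $xy$ is such an edge, and let $i$ be a color of degree $\Delta$. By Lemma \ref{lem-edge}(a) there is a non-adjacent pair $(a,b)\in N(i)\times N(i)$. Give color $a$ to $x$, color $b$ to the rest of $Y$, and color $i$ to all other vertices. This is an $H$-coloring of the spanning subgraph $K_{\delta,n-\delta}$ but not of $G$, so again the inequality is strict.
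\end{proof}

\section{Proof of Theorem \ref{thm-2edge}}\label{sec-2edge}

Let $G$ be $2$-edge-connected, so that it has minimum degree at least $2$ and each of its edges lies on a cycle. Both $K_\Delta^\circ$ and $K_{\Delta,\Delta}$ satisfy $s(H)=r(H)\Delta^2$, so $H$ is neither of these.

We first dispose of long cycles, using a standard fact about the adjacency matrix $A$ of $H$: its eigenvalues have absolute value at most $\Delta$, and at most $r(H)$ of them, counted with multiplicity, attain this bound. Indeed, let $Az=\lambda z$ with $z$ real and non-zero, and choose $i$ to maximize $|z_i|$. The equation $\lambda z_i=\sum_{j\in N(i)}z_j$ gives $|\lambda|\leq\Delta$. If $|\lambda|=\Delta$, it also shows that $i$ has degree $\Delta$ and that $z_j=(\lambda/\Delta)z_i$ for all $j\in N(i)$. The same reasoning then applies at each neighbor of $i$, and so throughout $H$. Hence $H$ is regular, $z$ is unique up to scaling, and if $\lambda=-\Delta$ the signs of $z$ give a bipartition of $H$.

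It follows that the $k$-cycle $C_k$ has $\hom(C_k,H)=\operatorname{tr}A^k\leq(r(H)+o(1))\Delta^k$ as $k\to\infty$. Since $r(H)<s(H)/\Delta^2$, there is an $\ell_H\geq 3$ such that $\hom(C_k,H)<s(H)\Delta^{k-2}$ for all $k\geq\ell_H$. If $G$ has a cycle of length $k\geq\ell_H$, then the greedy bound and (\ref{eq-lower}) give
\[
\hom(G,H)\leq\hom(C_k,H)\Delta^{n-k}<s(H)\Delta^{n-2}\leq\hom(K_{2,n-2},H).
\]

Suppose instead that every cycle of $G$ is shorter than $\ell_H$. Starting from any one vertex, we build a connected ordering in rounds, as in Robbins' ear decomposition \cite{Robbins}. While unlisted vertices remain, choose an edge $xv$ with $x$ listed and $v$ unlisted, and a cycle through $xv$. Follow the cycle from $v$, away from $x$, appending its vertices to the list and stopping just before the first one that is already listed. The last vertex appended has two earlier neighbors, namely its neighbors on the cycle. Each round appends fewer than $\ell_H$ vertices, so more than $(n-1)/\ell_H$ vertices have two earlier neighbors. Theorem \ref{thm-ordering} with $\delta=2$ now completes the proof, with $c_H=q\Delta^4\ell_H+1$. \qed

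\section{Proof of Theorem \ref{thm-mindeg}}\label{sec-mindeg}

For $\delta\geq 3$ we use the following result, which may be found in Kleitman and West \cite{KleitmanWest}.

\begin{theorem}\label{thm-leaves}
Every connected $n$-vertex graph of minimum degree at least $3$ has a spanning tree with at least $n/4+2$ leaves.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-mindeg}]
Let $G\neq K_{\delta,n-\delta}$ be connected with minimum degree at least $\delta$.

Suppose first that $\delta\geq 3$, and take the tree given by Theorem \ref{thm-leaves}. Its non-leaves form a subtree. List them in a connected order, and then list the leaves in uniformly random order. The result is a connected ordering of $G$. A given leaf comes after $\delta$ specified neighbors with probability at least $1/(\delta+1)$, so in some outcome more than $n/(4(\delta+1))$ vertices have at least $\delta$ earlier neighbors. Theorem \ref{thm-ordering} therefore applies once $n\geq 4(\delta+1)q\Delta^{\delta+2}$.

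Next let $\delta=2$, and list the vertices in the order in which a depth-first search discovers them. A vertex with no child in the search tree comes after all of its neighbors, so by Theorem \ref{thm-ordering} we may assume that there are at most $q\Delta^4$ such vertices. The tree paths joining them to the root cover $V(G)$, so $G$ contains a path $P_k$ on $k\geq n/(q\Delta^4)$ vertices. As $H$ is not regular, the spectral radius $\rho$ of $A$ is less than $\Delta$, by the fact proved in Section \ref{sec-2edge}. Now $\hom(P_k,H)=\mathbf{1}^{\mathsf T}A^{k-1}\mathbf{1}\leq q\rho^{k-1}$, and for large $n$ the greedy bound gives
\[
\hom(G,H)\leq q(\rho/\Delta)^{k-1}\Delta^{n-1}<\Delta^{n-2}\leq\hom(K_{2,n-2},H).
\]

Finally let $\delta=1$ and $n>q\Delta^3+1$. Applied to any connected ordering, Lemma \ref{lem-telescope} gives a vertex $x$ that receives a color of degree less than $\Delta$ in fewer than $\Delta^{n-3}$ $H$-colorings. Since $G$ is not a star, it contains a path $xuw$. Let $s$ be the number of colors of degree $\Delta$. As $H$ is connected and not regular, one of them has a neighbor of smaller degree, and when $x$ has this color there are at most $\Delta^2-1$ ways to color $u$ and $w$. By the greedy bound,
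\[
\hom(G,H)<(s-1)\Delta^{n-1}+(\Delta^2-1)\Delta^{n-3}+\Delta^{n-3}=s\Delta^{n-1}\leq\hom(K_{1,n-1},H).\qedhere
\]
\end{proof}

\section{Concluding Remarks}\label{sec-remarks}

Engbers and Galvin ask for a characterization of those $H$ for which $K_{2,n-2}$ is the unique maximizer. Now $\hom(K_{2,n-2},H)=(s(H)+o(1))\Delta^{n-2}$, while $\hom(C_n,H)\geq r(H)\Delta^n$ for even $n$. So the conclusion of Theorem \ref{thm-EG} fails when $s(H)<r(H)\Delta^2$, and only the boundary case remains.

\begin{question}
For which $H$ with $s(H)=r(H)\Delta^2$ does the conclusion of Theorem \ref{thm-EG} hold?
\end{question}

For $\delta\geq 2$ the threshold on $n$ in Theorem \ref{thm-mindeg} comes from a quantity that grows like a power of $\Delta$. For $\delta\geq 3$ some dependence on $H$ is unavoidable, as Engbers \cite{Engbers17} showed by taking $H$ to be a large complete graph.

\begin{question}
For fixed $\delta\geq 3$, what is the order of the best threshold in Theorem \ref{thm-mindeg}, as a function of $q$ and $\Delta$?
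\end{question}

\end{document}
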